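\documentclass{amsproc}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Areg}{A_{\textup{reg}}}
\newcommand{\op}{\textup{op}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Locally spherical functions and boundary KZB operators]{Locally spherical functions and asymptotic boundary KZB operators}
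\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reshetikhin and Stokman attached to each connected real semisimple Lie group with finite center a family of quantum Calogero-Moser spin chains, whose first-order Hamiltonians are the asymptotic boundary KZB operators. We give a short, self-contained proof of their main results: the construction of the algebra of quantum integrals, the formulas for the Schr\"odinger operator and the KZB operators, and the coupled classical dynamical Yang-Baxter-reflection equations. The proof uses nested tensor product representations on a single copy of the group, together with spherical functions that are only defined locally. It also shows that the operators commute on a larger spin space, as Reshetikhin and Stokman expected.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to simplify the construction by Reshetikhin and Stokman \cite{RS} of quantum Calogero-Moser spin chains and their asymptotic boundary Knizhnik-Zamolodchikov-Bernard (KZB) operators.

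\subsection{} Let $G=KAK$ be a Cartan decomposition of a connected real semisimple Lie group with finite center, and put $M=Z_K(A)$ and $W=N_K(A)/M$. A spin chain with $n\geq 1$ sites has spin space
\[
\VV=V_\ell\otimes U_1\otimes\cdots\otimes U_n\otimes V_r^*,
\]
where $V_\ell,V_r$ are finite-dimensional representations of $K$ and the $U_i$ are finite-dimensional representations of $G$. The main results of \cite{RS} are the following.
\begin{enumerate}
\item[(I)] Radial components define a homomorphism from
\[
\mathcal{B}:=U(\fg)^{K,\textup{opp}}\otimes Z(U(\fg))^{\otimes(n-1)}\otimes U(\fg)^K
\]
to the algebra of $W$-invariant differential operators on the regular part of $A$ with coefficients in $\End(\VV^M)$ \cite[Thm.~4.16]{RS}.
\item[(II)] Let $D_{\Omega,j}$ be the image of the Casimir element placed in the $j$th tensor factor ($0\leq j\leq n$). Then $D_{\Omega,n}$ is an explicit spin Calogero-Moser operator, and $\frac12(D_{\Omega,i}-D_{\Omega,i-1})$ is the asymptotic boundary KZB operator
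\[
\cD_i=\sum_p\tau_i(x_p)\partial_{x_p}-\kappa_i-\sum_{k<i}r^+_{ki}-\sum_{k>i}r^-_{ik}.
\]
In particular these operators commute \cite[Thm.~5.11, Thm.~6.3, Cor.~6.4]{RS}.
\item[(III)] The local factors $r^\pm$ and $\kappa$ satisfy coupled classical dynamical Yang-Baxter-reflection equations on $\VV^M$ \cite[Thm.~6.12]{RS}.
\end{enumerate}
We prove (I) in Theorem \ref{hom}, (II) in Theorems \ref{schr} and \ref{kzb}, and (III) in Theorem \ref{ybr}. Our argument only needs modules over the Lie algebras $\fk$ and $\fg$, and it yields all the identities on the space $\VV^{\fm}\supseteq\VV^M$ of invariants for the Lie algebra of $M$. This confirms the expectations formulated in \cite[Rem.~4.20, Rem.~6.16]{RS}.

\subsection{} The proof in \cite{RS} starts from equivariant functions on $G^{\times(n+1)}$ and transports the invariant differential operators from each coordinate to the last one. It then applies two results of Casselman and Mili\v{c}i\'c \cite{CM}: the infinitesimal Cartan decomposition of $U(\fg)$, and the fact that a differential operator on $A$ is determined by its action on restrictions of global spherical functions. The explicit formulas are computed with the root vectors of a complex Cartan subalgebra.

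None of these ingredients is used here. Let $L$ be the left regular representation of $\fg$ and $\tau_i$ its representation on $U_i$. On $\VV$-valued functions on $G$ we have the nested tensor product representations
\[
\pi_j(x)=L_x+\tau_{j+1}(x)+\cdots+\tau_n(x)\qquad(0\leq j\leq n),
\]
and the images of $Z(U(\fg))$ under the $\pi_j$ visibly commute with each other. To carry this over to $A$ we use spherical functions defined only near a regular point. The restriction of such a function to $A$ can be prescribed arbitrarily, so radial components are automatically unique and multiplicative. They exist by a one-step recursion. Applying the recursion once gives the KZB operators, and applying it twice gives the Schr\"odinger operator.

Apart from the restricted root space decomposition, we only use the local normal form of a submersion and the fact that representations of a Lie algebra integrate to the simply connected group.

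\subsection{} For split $G$ the commutativity of the $\cD_i$ was first proved with Verma modules by Stokman and Reshetikhin \cite{SR}. Stokman \cite{St} then derived it from the classical dynamical Yang-Baxter equation; for non-split groups that paper refers to \cite{RS}. Related systems on graphs and of Toda type are studied in \cite{RS2} and \cite{Li}.

The tools below are known in other settings. The operators $\pi_j(u)$ appear in \cite[Cor.~2.7, Rem.~2.8]{RS} as the outcome of a computation, whereas we start from them. The commutativity of iterated coproducts of central elements is the principle behind the coalgebra method of Ballesteros and Ragnisco \cite{BR} and behind Jucys-Murphy type constructions such as \cite{AS}. Radial components are due to Harish-Chandra, see \cite{CM} and \cite[\S 9.1.2]{W}, and defining them by local extension from a transversal submanifold follows Helgason \cite[Ch.~II, \S 3]{He}. A recursion like ours is used for vector-valued class functions in \cite[\S 2.1]{St}. What we add is the observation that together these ideas give (I)--(III) directly, in the stronger form above.

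\medskip
Section 2 sets up notation. Section 3 constructs radial components. Section 4 treats the quantum integrals and the Schr\"odinger operator, and Section 5 the KZB operators and their integrability equations. Remarks \ref{compare1} and \ref{compare2} check that our operators are those of \cite{RS}; the proofs do not depend on them.

\medskip
\noindent
{\bf Conventions:} Gothic letters denote complexified Lie algebras, and a subscript $\RR$ marks the real forms. The multiplication and antipode of $U(\fg)$ are $\mu$ and $S$. For a tensor $t=\sum t'\otimes t''$ we put $t^{\op}=\sum t''\otimes t'$. If $\eta,\eta'$ are representations on the same space, then $(\eta\otimes\eta')(t)$ means $\sum\eta(t')\eta'(t'')$, in this order.

\section{Restricted roots and the Casimir element}
The structure theory recalled here can be found in \cite[Ch.~VI]{Kn}. Let $\theta$ be the Cartan involution with fixed point algebra $\fk$, let $B$ be the Killing form, and let $\Sigma\subset\fa_\RR^*$ be the set of restricted roots. Then
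\begin{equation}\label{roots}
\fg=\fm\oplus\fa\oplus\bigoplus_{\lambda\in\Sigma}\fg^\lambda,\qquad
\theta(\fg^\lambda)=\fg^{-\lambda},
\end{equation}
and $\theta$ acts as $1$ on $\fm$ and as $-1$ on $\fa$. Put $m_\lambda=\dim\fg^\lambda$, and define $t_\lambda\in\fa$ by $B(t_\lambda,h)=\lambda(h)$ for $h\in\fa$.

The form $-B(\cdot,\theta\,\cdot)$ is a scalar product on $\fg_\RR$ for which \eqref{roots} is orthogonal. Choose orthonormal bases $\{x_p\}$ of $\fa_\RR$ and $\{b_{\lambda,s}\}_s$ of $\fg^\lambda_\RR$. The symmetric tensor dual to $B$ is
\begin{equation}\label{casimir}
\varpi=\varpi_\fm+\sum_px_p\otimes x_p+\sum_{\lambda\in\Sigma}\varpi_\lambda,\qquad
\varpi_\lambda=-\sum_s\theta(b_{\lambda,s})\otimes b_{\lambda,s},
\end{equation}
where $\varpi_\fm$ is dual to $B|_{\fm\times\fm}$. Since $\varpi_\lambda$ is the component of $\varpi$ in $\fg^{-\lambda}\otimes\fg^\lambda$, we have
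\begin{equation}\label{flip}
\varpi_\lambda^{\op}=(\theta\otimes\theta)\varpi_\lambda=\varpi_{-\lambda}.
\end{equation}
The elements $\Omega=\mu(\varpi)$ and $\Omega_\fm=\mu(\varpi_\fm)$ are fixed by $S$. The first is fixed by $\Ad(G)$, the second by $\Ad(A)$.

Write $\xi_\lambda(a)=a^\lambda=e^{\lambda(\log a)}$, and let $\Areg$ be the set of $a\in A$ with $a^\lambda\neq1$ for all $\lambda\in\Sigma$. If $x\in\fg^\lambda$, then $y=x+\theta x$ lies in $\fk$ and $\Ad_a(y)=a^\lambda x+a^{-\lambda}\theta x$. Hence
\begin{equation}\label{key}
x=\frac{y-a^\lambda\Ad_a(y)}{1-a^{2\lambda}}\qquad(a\in\Areg).
\end{equation}

Let $\cR\subset C^\infty(\Areg)$ be the unital algebra generated by the functions $(1\pm\xi_\lambda)^{-1}$, $\lambda\in\Sigma$. It is stable under the directional derivatives $\partial_h$ ($h\in\fa$), and it contains $\xi_\lambda^e/(1-\xi_{2\lambda})$ for $e=0,1,2$. We denote by $\DD(E,F)$ the space of differential operators on $\Areg$ with coefficients in $\cR\otimes\Hom(E,F)$, and by $\DD(E)$ the algebra $\DD(E,E)$.

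\section{Radial components}
In this section $\VV$ is any finite-dimensional space with two commuting representations $\sigma,\sigma'$ of $\fk$, and
\[
\VV^\fm=\{v\in\VV\mid(\sigma(z)+\sigma'(z))v=0\ \text{ for all }z\in\fm\}.
\]

\subsection{Locally spherical functions}
On smooth $\VV$-valued functions on open subsets of $G$ there are two commuting representations of $U(\fg)$, determined by
\[
(L_xf)(g)=\frac{d}{dt}\Big|_{t=0}f(e^{-tx}g),\qquad
(R_xf)(g)=\frac{d}{dt}\Big|_{t=0}f(ge^{tx})\qquad(x\in\fg_\RR).
\]
They are related by
\begin{equation}\label{LR}
(R_uf)(g)=(L_{S(\Ad_gu)}f)(g)\qquad(u\in U(\fg)).
\end{equation}

\begin{defi}
A smooth $\VV$-valued function $f$ on an open subset $O\subseteq G$ is locally spherical if
\[
(L_y+\sigma(y))f=0=(R_y+\sigma'(y))f\qquad\text{for all }y\in\fk.
\]
\end{defi}
We write $f|_A$ for the restriction of $f$ to $O\cap\Areg$. For $z\in\fm$ the vector field $L_z+R_z$ vanishes along $A$, so $f|_A$ is $\VV^\fm$-valued when $f$ is locally spherical. Locally there is no other constraint.

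\begin{lem}\label{extension}
Let $\phi$ be a smooth $\VV^\fm$-valued function on a neighbourhood of $a_0$ in $\Areg$. Then there is a locally spherical function $f$ on a neighbourhood of $a_0$ in $G$ with $f|_A=\phi$ near $a_0$.
\end{lem}
\begin{proof}
Integrate $\sigma$ and $\sigma'$ to the universal cover $\widetilde K$ of $K$. Near the point $(1,a_0,1)$ of $\widetilde K\times\Areg\times\widetilde K$ define
\[
\psi(k,a,k')=kak'^{-1}\in G,\qquad\Phi(k,a,k')=\sigma(k)\sigma'(k')\phi(a)\in\VV.
\]
The differential of $\psi$ sends the velocity at $t=0$ of the curve $(ke^{ty},ae^{th},k'e^{ty'})$ to the translate $k\,(y+h-\Ad_ay')\,ak'^{-1}$. By \eqref{roots} and \eqref{key} we have $\fk+\fa+\Ad_a\fk=\fg$, so $\psi$ is a submersion.

Suppose that $y+h=\Ad_ay'$. Applying $1-\theta$ gives $2h=(\Ad_a-\Ad_{a^{-1}})y'$. The operator $\Ad_a-\Ad_{a^{-1}}$ is zero on $\fm\oplus\fa$ and a nonzero scalar on each $\fg^\lambda$. Hence $h=0$ and $y=y'\in\fm$. The derivative of $\Phi$ in such a direction is
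$\sigma(k)\sigma'(k')(\sigma(y)+\sigma'(y))\phi(a)=0$.

Thus $d\Phi$ vanishes on the kernel of $d\psi$, and so $\Phi=f\circ\psi$ near $(1,a_0,1)$ for a smooth function $f$. Replacing $k$ or $k'$ in this identity by $e^{-ty}k$ or $e^{-ty}k'$ and differentiating shows that $f$ is locally spherical. Finally $f(a)=\Phi(1,a,1)=\phi(a)$.
\end{proof}

\subsection{The radial component map}
Let $\mathcal{P}$ be the algebra of differential operators on $G$ generated by $\End(\VV)$ and the $L_x,R_x$ ($x\in\fg$). Call $P\in\mathcal{P}$ \emph{spherical} if it maps locally spherical functions to locally spherical functions.

\begin{prop}\label{radial}
For each $P\in\mathcal{P}$ there is a unique $\rad(P)\in\DD(\VV^\fm,\VV)$ such that
\[
(Pf)|_A=\rad(P)(f|_A)\qquad\text{for all locally spherical }f.
\]
If $P$ is spherical, then $\rad(P)\in\DD(\VV^\fm)$ and $\rad(QP)=\rad(Q)\rad(P)$ for all $Q\in\mathcal{P}$.
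\end{prop}
\begin{proof}
By Lemma \ref{extension}, the germs of the functions $f|_A$ are all the smooth $\VV^\fm$-valued germs on $\Areg$. This gives uniqueness. Once existence is known it also gives the last assertion, because for spherical $P$ the function $(Pf)|_A$ is $\VV^\fm$-valued and $(QPf)|_A=\rad(Q)((Pf)|_A)$.

For existence, note that $\rad(TP)=T\rad(P)$ for $T\in\End(\VV)$. So we may assume that $P$ is a word in the $L_x,R_x$, and use induction on its length. The empty word gives the inclusion of $\VV^\fm$ in $\VV$. Let $P$ be a word, $y\in\fk$ and $h\in\fa$. Then $[L_y,P]$ and $[R_y,P]$ are linear combinations of words no longer than $P$, and $L_yPf=[L_y,P]f-\sigma(y)Pf$, similarly for $R_y$. We can therefore take
\begin{equation}\label{rules}
\begin{split}
\rad(L_yP)&=\rad([L_y,P])-\sigma(y)\rad(P),\\
\rad(R_yP)&=\rad([R_y,P])-\sigma'(y)\rad(P),\\
\rad(R_hP)&=-\rad(L_hP)=\partial_h\circ\rad(P).
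\end{split}
\end{equation}
For $x\in\fg^\lambda$ and $y=x+\theta x$, formulas \eqref{key} and \eqref{LR} show that at the points of $\Areg$ the vector fields $L_x$ and $R_x$ are equal to $(L_y+\xi_\lambda R_y)/(1-\xi_{2\lambda})$ and $-\xi_\lambda L_x$. Hence we can take
\begin{equation}\label{recursion}
\rad(L_xP)=\frac{\rad(L_yP)+\xi_\lambda\rad(R_yP)}{1-\xi_{2\lambda}},\qquad
\rad(R_xP)=-\xi_\lambda\rad(L_xP),
\end{equation}
and both operators have coefficients in $\cR\otimes\Hom(\VV^\fm,\VV)$. By \eqref{roots} this completes the induction.
\end{proof}

For $h\in\fa$, $z\in\fm$ and $x\in\fg^\lambda$, the case $P=1$ of these rules reads
\begin{equation}\label{first}
-\rad(L_h)=\partial_h,\qquad-\rad(L_z)=\sigma(z),\qquad
-\rad(L_x)=\frac{\sigma(x+\theta x)+\xi_\lambda\sigma'(x+\theta x)}{1-\xi_{2\lambda}}.
\end{equation}

\begin{rema}\label{compare1}
In \cite[\S 4.2]{RS} one writes $u=\sum_ic_i(a)\Ad_{a^{-1}}(u_i)h_iv_i$ for $a\in\Areg$, with $c_i\in\cR$, $h_i\in U(\fa)$ and $u_i,v_i\in U(\fk)$. The operator attached there to $\Pi(u)$ is $\sum_ic_i\,\sigma(u_i)\sigma'(Sv_i)\partial(h_i)$, with $\partial(h_i)$ the constant coefficient operator defined by $h_i$. For locally spherical $f$, formula \eqref{LR} gives
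\[
(R_uf)(a)=\sum_ic_i(a)(L_{Su_i}R_{h_i}R_{v_i}f)(a)
=\sum_ic_i(a)\sigma(u_i)\sigma'(Sv_i)(\partial(h_i)f|_A)(a),
\]
so this operator is $\rad(R_u)$. The operator attached to $\widetilde\Pi(u)$ is formed in the same way from a decomposition of $\Ad_{a^{-1}}(u)$. By \eqref{LR} it is $\rad(L_{Su})$.
\end{rema}

\section{Integrals and Hamiltonians of the spin chain}
From now on $(\sigma_\ell,V_\ell)$ and $(\sigma_r,V_r)$ are finite-dimensional $\fk$-modules, and $(\tau_i,U_i)$ ($1\leq i\leq n$) are finite-dimensional $\fg$-modules. Each acts on its own tensor factor of $\VV=V_\ell\otimes U_1\otimes\cdots\otimes U_n\otimes V_r^*$. We apply Section 3 to the representations
\[
\sigma=\sigma_\ell+\tau_1+\cdots+\tau_n,\qquad\sigma'=\sigma_r^*
\]
of the Lie algebra $\fk$.

\subsection{The algebra of quantum integrals}
For $0\leq j\leq n$ let $\pi_j:U(\fg)\to\mathcal{P}$ be the algebra homomorphism with
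\[
\pi_j(x)=L_x+\tau_{j+1}(x)+\cdots+\tau_n(x)\qquad(x\in\fg).
\]

\begin{defi}\label{Ddef}
For $u\in U(\fg)$ put $D_{u,j}=\rad(\pi_j(Su))$ for $0\leq j<n$, and $D_{u,n}=\rad(R_u)$.
\end{defi}

Suppose that $\sigma_\ell,\sigma_r$ are representations of $K$ and the $\tau_i$ are representations of $G$. Then $w\in N_K(A)$ acts on $\VV$-valued functions on open subsets of $G$ or of $\Areg$ by
\[
(w\cdot f)(g)=\sigma(w)\sigma'(w)f(w^{-1}gw).
\]
On $\VV^M$-valued functions on $\Areg$ this is an action of $W$.

\begin{thm}\label{hom}
\textup{(1)} For $X=u_0\otimes\cdots\otimes u_n\in\mathcal{B}$ the operators $D_{u_j,j}$ lie in $\DD(\VV^\fm)$, and
\[
X\mapsto D_X:=D_{u_0,0}\circ\cdots\circ D_{u_n,n}
\]
defines an algebra homomorphism $\mathcal{B}\to\DD(\VV^\fm)$. In particular, the operators $D_{u,j}$ with $u\in Z(U(\fg))$ and $0\leq j\leq n$ pairwise commute.

\textup{(2)} If the modules are representations of $K$ and $G$, then $D_X$ commutes with $N_K(A)$. Restriction to $\VV^M$ then gives an algebra homomorphism $\mathcal{B}\to\DD(\VV^M)^W$.
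\end{thm}
\begin{proof}
(1) Let $k\leq j$, $x\in\fg$ and $y\in\fk$. The differences $\pi_k(x)-\pi_j(x)$ and $L_y+\sigma(y)-\pi_j(y)$ act only on $V_\ell\otimes U_1\otimes\cdots\otimes U_j$, so they commute with the image of $\pi_j$. For $u\in U(\fg)$ we get
\[
[\pi_k(x),\pi_j(u)]=\pi_j([x,u]),\qquad[L_y+\sigma(y),\pi_j(u)]=\pi_j([y,u]).
\]
Furthermore $[R_y+\sigma'(y),R_u]=R_{[y,u]}$, while $R_y+\sigma'(y)$ commutes with $\pi_j(u)$, and $R_u$ commutes with $L_y+\sigma(y)$ and $\pi_k(x)$. Now $u_0,u_n$ commute with $\fk$ and $u_1,\ldots,u_{n-1}$ are central. Hence the factors of
\[
P_X:=\pi_0(Su_0)\pi_1(Su_1)\cdots\pi_{n-1}(Su_{n-1})R_{u_n}
\]
commute with one another and with all $L_y+\sigma(y)$ and $R_y+\sigma'(y)$. So they are spherical, and since $S$ reverses products, $X\mapsto P_X$ is an algebra homomorphism on $\mathcal{B}$. By Proposition \ref{radial}, so is $X\mapsto\rad(P_X)=D_X$.

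(2) Conjugation by $w\in N_K(A)$ replaces $x$ by $\Ad_wx$ in each of $L_x$, $R_x$, $\tau_i(x)$, $\sigma(x)$ and $\sigma'(x)$. Thus $w$ preserves locally spherical functions and commutes with $P_X$. By Lemma \ref{extension} it commutes with $D_X$. As $M$ acts trivially on $A$, the coefficients of $D_X$ commute with $M$ and preserve $\VV^M$.
\end{proof}

\begin{rema}\label{compare2}
In Sweedler's notation,
\[
\pi_j(Su)=\sum_{(u)}\tau_{j+1}(Su_{(1)})\cdots\tau_n(Su_{(n-j)})L_{Su_{(n-j+1)}}.
\]
By Remark \ref{compare1}, the $D_{u,j}$ are therefore the coordinate radial components of \cite[Def.~4.10]{RS}. The operator $\widehat D_{u,0}$ of \cite[Rem.~4.15]{RS} lists the Sweedler components in reverse order, so it equals $D_{u,0}$ by cocommutativity. Hence Theorem \ref{hom}(2) is \cite[Thm.~4.16]{RS}.
\end{rema}

\subsection{The second-order Hamiltonian}
By \eqref{LR} we have $R_\Omega=L_\Omega$, so that
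\begin{equation}\label{DOmega}
D_{\Omega,j}=\rad(\pi_j(\Omega))\qquad(0\leq j\leq n).
\end{equation}
Put $y_{\lambda,s}=b_{\lambda,s}+\theta b_{\lambda,s}$, and
\[
\upsilon_\lambda=((1+\theta)\otimes(1+\theta))\varpi_\lambda=-\sum_sy_{\lambda,s}\otimes y_{\lambda,s},
\qquad\Upsilon_\lambda=\mu(\upsilon_\lambda).
\]

\begin{thm}\label{schr}
On $\VV^\fm$-valued functions, $D_{\Omega,n}$ is equal to
\begin{equation*}
\begin{split}
H:={}&\sum_p\partial_{x_p}^2+\frac12\sum_{\lambda\in\Sigma}m_\lambda
\frac{\xi_\lambda+\xi_{-\lambda}}{\xi_\lambda-\xi_{-\lambda}}\,\partial_{t_\lambda}+\sigma'(\Omega_\fm)\\
&-\sum_{\lambda\in\Sigma}\frac{\sigma(\Upsilon_\lambda)+\sigma'(\Upsilon_\lambda)
+(\xi_\lambda+\xi_{-\lambda})(\sigma\otimes\sigma')(\upsilon_\lambda)}{(\xi_\lambda-\xi_{-\lambda})^2}.
\end{split}
\end{equation*}
\end{thm}
\begin{proof}
We compute $\rad(L_\Omega)$ term by term from \eqref{casimir}. The $x_p^2$ give $\partial_{x_p}^2$, and $\rad(L_{\Omega_\fm})=\rad(R_{\Omega_\fm})=\sigma'(\Omega_\fm)$. By \eqref{flip} the remaining terms of $\Omega$ are the products $bb'$ with $b=b_{\lambda,s}$ and $b'=-\theta b$, for all $\lambda\in\Sigma$ and all $s$.

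Let $y=b+\theta b=-(b'+\theta b')$. The element $[y,b']=[b,b']$ lies in $\fm\oplus\fa$ and changes sign under $\theta$, so it lies in $\fa$. It equals $t_\lambda$, because $B(h,[b,b'])=\lambda(h)B(b,b')=\lambda(h)$ for $h\in\fa$. Now \eqref{rules}--\eqref{first} give
\begin{equation*}
\begin{split}
\rad(L_bL_{b'})&=\frac{\rad(L_{t_\lambda})-(\sigma(y)+\xi_\lambda\sigma'(y))\rad(L_{b'})}{1-\xi_{2\lambda}}\\
&=\frac{\partial_{t_\lambda}}{\xi_{2\lambda}-1}
+\frac{(\sigma(y)+\xi_\lambda\sigma'(y))(\sigma(y)+\xi_{-\lambda}\sigma'(y))}{(\xi_\lambda-\xi_{-\lambda})^2}.
\end{split}
\end{equation*}
Sum over $s$ and $\lambda$. The first-order part takes the stated form since
$\frac{2}{\xi_{2\lambda}-1}=\frac{\xi_\lambda+\xi_{-\lambda}}{\xi_\lambda-\xi_{-\lambda}}-1$ and $\sum_{\lambda\in\Sigma}m_\lambda t_\lambda=0$.
\end{proof}

Let $\delta=\prod_{\lambda\in\Sigma}|\xi_\lambda-\xi_{-\lambda}|^{m_\lambda/4}$, a positive $W$-invariant function on $\Areg$, and write $\widetilde D=\delta\circ D\circ\delta^{-1}$. Then
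\begin{equation}\label{gauge}
\widetilde{\partial_h}=\partial_h+\frac14\sum_{\lambda\in\Sigma}m_\lambda\lambda(h)\frac{1+\xi_{2\lambda}}{1-\xi_{2\lambda}},
\end{equation}
so $D\mapsto\widetilde D$ is an algebra automorphism of $\DD(\VV^\fm)$. It replaces the first-order part of $H$ by the scalar function $-\delta^{-1}\sum_p\partial_{x_p}^2(\delta)$. The quantum Calogero-Moser spin chain of \cite{RS} has Schr\"odinger operator $\widetilde H$ and quantum integrals $\widetilde D_X$ ($X\in\mathcal{B}$), all restricted to $\VV^M$.

\section{The KZB operators and their integrability equations}
\subsection{The explicit formula}
Following \cite[\S 6.1]{RS}, define elements of $\cR\otimes\fg\otimes\fg$ by
\begin{gather*}
r^+=-\varpi_\fm-\sum_{\lambda\in\Sigma}\frac{((1+\theta)\otimes1)\varpi_\lambda}{1-\xi_{-2\lambda}},\qquad
r^-=\sum_px_p\otimes x_p+\sum_{\lambda\in\Sigma}\frac{((1-\theta)\otimes1)\varpi_\lambda}{1-\xi_{-2\lambda}},\\
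q=\sum_{\lambda\in\Sigma}\frac{(1\otimes(1+\theta))\varpi_\lambda}{\xi_{-\lambda}-\xi_\lambda}.
\end{gather*}
Put $r^\pm_{ik}=(\tau_i\otimes\tau_k)(r^\pm)$ for $i<k$, and
\[
\kappa_i=(\sigma_\ell\otimes\tau_i)(r^+)+\tau_i\bigl(\tfrac12\Omega+\mu((r^+)^{\op})\bigr)-(\tau_i\otimes\sigma_r^*)(q).
\]

\begin{thm}\label{kzb}
For $1\leq i\leq n$, the operator $\frac12(D_{\Omega,i}-D_{\Omega,i-1})$ is the restriction to $\VV^\fm$-valued functions of
\[
\cD_i:=\sum_p\tau_i(x_p)\partial_{x_p}-\kappa_i-\sum_{k<i}r^+_{ki}-\sum_{k>i}r^-_{ik}.
\]
\end{thm}

By \eqref{gauge}, the gauged operator $\widetilde\cD_i$ is given by the same formula with $\kappa_i$ replaced by
\[
\widehat\kappa_i=\kappa_i-\frac14\sum_{\lambda\in\Sigma}m_\lambda\frac{1+\xi_{2\lambda}}{1-\xi_{2\lambda}}\tau_i(t_\lambda).
\]
Theorems \ref{hom}, \ref{schr} and \ref{kzb} therefore have the following consequence.

\begin{cor}\label{commute}
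The operators $H,\cD_1,\ldots,\cD_n$ preserve $\VV^\fm$-valued functions and pairwise commute on them. So do $\widetilde H,\widetilde\cD_1,\ldots,\widetilde\cD_n$. For representations of $K$ and $G$, both families restrict to commuting operators in $\DD(\VV^M)^W$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{kzb}]
For $x\in\fg$ we have $\pi_{i-1}(x)=\tau_i(x)+\pi_i(x)$, and $\tau_i$ commutes with $\pi_i$. Hence
\begin{equation}\label{difference}
\tfrac12\bigl(\pi_i(\Omega)-\pi_{i-1}(\Omega)\bigr)
=-(\tau_i\otimes L)(\varpi)-\tfrac12\tau_i(\Omega)-\sum_{k>i}(\tau_i\otimes\tau_k)(\varpi).
\end{equation}
By \eqref{flip},
\[
(r^+)^{\op}=-\varpi_\fm-\sum_{\lambda\in\Sigma}\frac{(1\otimes(1+\theta))\varpi_\lambda}{1-\xi_{2\lambda}}.
\]
Applying \eqref{first} to the second leg of \eqref{casimir} thus gives
\[
-\rad\bigl((\tau_i\otimes L)(\varpi)\bigr)
=\sum_p\tau_i(x_p)\partial_{x_p}-(\tau_i\otimes\sigma)((r^+)^{\op})+(\tau_i\otimes\sigma_r^*)(q).
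\]
Substitute this in the radial component of \eqref{difference}, use \eqref{DOmega}, and expand $\sigma=\sigma_\ell+\sum_k\tau_k$. The summands $\sigma_\ell$ and $\tau_i$, together with the terms containing $q$ and $\Omega$, give $-\kappa_i$. A summand $\tau_k$ with $k<i$ gives $-r^+_{ki}$. For $k>i$ the total contribution is $-(\tau_i\otimes\tau_k)(\varpi+(r^+)^{\op})$, and
\[
\varpi+(r^+)^{\op}=\sum_px_p\otimes x_p+\sum_{\lambda\in\Sigma}\frac{\varpi_\lambda}{1-\xi_{-2\lambda}}
-\sum_{\lambda\in\Sigma}\frac{(\theta\otimes1)\varpi_{-\lambda}}{1-\xi_{2\lambda}}=r^-.
\]
Here we used \eqref{flip} and $1-(1-\xi_{2\lambda})^{-1}=(1-\xi_{-2\lambda})^{-1}$.
\end{proof}

\subsection{The coupled Yang-Baxter-reflection equations}
Put $\rho_{ik}=r^+_{ki}$ for $k<i$ and $\rho_{ik}=r^-_{ik}$ for $k>i$. For an $\End(\VV)$-valued function $F$ write $d_i(F)=\sum_p\tau_i(x_p)\partial_{x_p}(F)$. For $i<j$ and $k\neq i,j$ define
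\begin{equation*}
\begin{split}
\mathcal{A}_{ij}&=[\kappa_i+\rho_{ij},\kappa_j+\rho_{ji}]-d_i(\kappa_j+\rho_{ji})+d_j(\kappa_i+\rho_{ij}),\\
\mathcal{Y}_{ij}^k&=[\rho_{ij},\rho_{jk}]+[\rho_{ik},\rho_{ji}]+[\rho_{ik},\rho_{jk}]-d_i(\rho_{jk})+d_j(\rho_{ik}).
\end{split}
\end{equation*}
The first is the dynamical reflection term of \cite[\S 6.2]{RS}. The second is, term by term, the mixed Yang-Baxter expression denoted there by $\textup{MYB}(1)_{kij}$, $\textup{MYB}(2)_{ikj}$ or $\textup{MYB}(3)_{ijk}$, according as $k<i$, $i<k<j$ or $k>j$.

\begin{thm}\label{ybr}
For $1\leq i<j\leq n$, the function $\mathcal{A}_{ij}+\sum_{k\neq i,j}\mathcal{Y}^k_{ij}$ annihilates $\VV^\fm$. This remains true with $\widehat\kappa$ in place of $\kappa$.
\end{thm}
\begin{proof}
Write $\cD_i=\sum_p\tau_i(x_p)\partial_{x_p}-Q_i$, so that $Q_i=\kappa_i+\sum_{k\neq i}\rho_{ik}$. Apply Corollary \ref{commute} to a constant function $v\in\VV^\fm$:
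\[
0=[\cD_i,\cD_j]v=\bigl([Q_i,Q_j]-d_i(Q_j)+d_j(Q_i)\bigr)v.
\]
For distinct $k,l\notin\{i,j\}$, the commutators $[\kappa_i,\rho_{jk}]$, $[\rho_{ik},\kappa_j]$ and $[\rho_{ik},\rho_{jl}]$ vanish, because their entries act on disjoint sets of tensor factors. Of the remaining terms, those involving no third site add up to $\mathcal{A}_{ij}$, and those involving the site $k$ add up to $\mathcal{Y}^k_{ij}$. The same argument with $\widetilde\cD_i$ and $\widetilde\cD_j$ gives the statement for $\widehat\kappa$.
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}
\bibitem{AS} T. Arakawa, T. Suzuki, \emph{Duality between $\mathfrak{sl}_n(\mathbb{C})$ and the degenerate affine Hecke algebra}, J. Algebra \textbf{209} (1998), 288--304.
\bibitem{BR} A. Ballesteros, O. Ragnisco, \emph{A systematic construction of completely integrable Hamiltonians from coalgebras}, J. Phys. A \textbf{31} (1998), 3791--3813.
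\bibitem{CM} W. Casselman, D. Mili\v{c}i\'c, \emph{Asymptotic behavior of matrix coefficients of admissible representations}, Duke Math. J. \textbf{49} (1982), 869--930.
\bibitem{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.
\bibitem{Kn} A.W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progr. Math. \textbf{140}, Birkh\"auser, 2002.
\bibitem{Li} H. Li, \emph{Spin Toda systems and $N$-point spherical Whittaker functions}, arXiv:2610.32149.
\bibitem{RS} N. Reshetikhin, J.V. Stokman, \emph{Asymptotic boundary KZB operators and quantum Calogero-Moser spin chains}, in: Hypergeometry, Integrability and Lie Theory, Contemp. Math. \textbf{780}, Amer. Math. Soc., 2022, 205--241; arXiv:2012.13497.
\bibitem{RS2} N. Reshetikhin, J.V. Stokman, \emph{Quantum superintegrable spin systems on graph connections}, Indag. Math. \textbf{36} (2025), 644--674.
\bibitem{St} J.V. Stokman, \emph{Folded and contracted solutions of coupled classical dynamical Yang-Baxter and reflection equations}, arXiv:2104.11144.
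\bibitem{SR} J.V. Stokman, N. Reshetikhin, \emph{$N$-point spherical functions and asymptotic boundary KZB equations}, Invent. Math. \textbf{229} (2022), 1--86.
\bibitem{W} G. Warner, \emph{Harmonic analysis on semi-simple Lie groups II}, Grundlehren Math. Wiss. \textbf{189}, Springer, 1972.
\end{thebibliography}

\end{document}
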